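# Two colliding pulses: a short proof that geometric control does not imply observability on measurable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang recently constructed a measurable spacetime subset of the disc in which every ray spends a uniformly positive time, but from which the wave equation is not observable. We give a short proof of this theorem that uses only d'Alembert's formula, the energy inequality and a count of periods. The construction takes place in an interior ball, so it works in every smooth bounded domain of every dimension $d\ge2$. A supplementary section gives a short proof for Xiang's original long-time observation sets.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain and let $Q=(0,T)\times\Omega$. A *wave* is a solution of $\Box u:=u_{tt}-\Delta u=0$, $u|_{\partial\Omega}=0$, with data in $H^1_0\times L^2$. Its energy $E[u]=\frac12\int_\Omega(|\nabla u|^2+|u_t|^2)$ is conserved. *Observability* holds on a measurable set $G\subset Q$ if $E[u]\le C\int_G|u_t|^2$ for all waves.

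The set $G$ satisfies the *essential geometric control condition* (GCC) if, for some $\eta>0$, Liouville-almost every unit-speed billiard trajectory $z(t)$ satisfies $|\{t:(t,z(t))\in G\}|\ge\eta$. For open observation regions, geometric control of all generalized rays implies observability [1, 3]. For measurable regions it does not.

By a *ray* we mean a unit-speed generalized ray. A ray is a 1-Lipschitz curve in $\overline\Omega$ that moves in a straight line at unit speed while it is in $\Omega$. Our main proof uses nothing else about rays.

We seek Borel sets $G^{(N)}\downarrow G$ in $Q$, functions $S_k$ and real waves $u_k$ ($k\ge1$) with the following properties.

* **(P1)** $E[u_k]=1$ and $\partial_tu_k=S_k+r_k$, where $\|r_k\|_{L^2(Q)}\to0$.
* **(P2)** $\mathbf 1_{G^{(k)}}S_k=\mathbf 1_GS_k=0$ for every $k$.
* **(P3)** Every ray spends time at least $\eta>0$ in $G\cup((0,T)\times\partial\Omega)$.

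When $\Omega$ is the unit disc $\mathbb D$, with polar coordinates $(r,\theta)$, we also require:

* **(P4)** $S_k$ vanishes unless $\theta\in A_k\cup B_k$, where $A_k$ and $B_k$ are angular intervals centred at opposite angles.

Property (P3) implies GCC, since almost every billiard trajectory meets the boundary only finitely often in $(0,T)$. Properties (P1) and (P2) give $\int_G|\partial_tu_k|^2\le\|r_k\|^2\to0$, so observability fails on $G$.

### Known results

Let $q_0$ be the $2\pi$-periodic function equal to $1$ on $[0,\pi)$ and to $-1$ on $[\pi,2\pi)$. Niu, Wang and Xiang [4] observed that, on the circle, the velocity $q_0(x+t)-q_0(x-t)$ vanishes on a checkerboard that satisfies GCC. Huang and Xiang [2] treated the interval. Our subject is the following two-dimensional result.

**Theorem A** (Xiang [7, Theorem 1.1 and its footnote]). *For $\Omega=\mathbb D$ and an explicit time $T$, there are sets $G^{(N)}\downarrow G$, explicit functions $S_k$ generated from the profile $q_0$ at every scale, and waves $u_k$ satisfying (P1)–(P4).*

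Here "generated from $q$" means that $S_k$ is a sum of a fixed number of terms *amplitude* $\times$ *profile*(*phase*). The profiles are fixed linear images of $q$, and only the amplitudes and phases depend on $k$ [7, Definition 2.1].

The proof in [7] has $T=64$ and also covers antiperiodic step profiles [7, Theorem 4.1]. It builds the waves from Bessel modes with arithmetically matched frequencies and localizes them with Dirichlet kernels. Passage through the centre of the disc creates a Hilbert-transformed packet in an opposite sector, which is left unobserved. A pairing argument on billiard chords compensates for that sector.

Niu and Xiang [5] then showed that GCC does not imply observability in any smooth bounded planar domain, for any $T>0$. They use glancing waves, Airy asymptotics and specially designed profiles. These are the only two constructions in planar domains that I know of.

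### What is new

A *step profile* is a nonzero real $2\pi$-periodic function $q$ of mean zero that is constant on each of $n$ arcs of positive length partitioning $\mathbb R/2\pi\mathbb Z$. We call the lifts of these arcs to $\mathbb R$ *steps*. Let $\mu$ be the length of the shortest step, and put
$$\delta=\frac1{2n},\qquad c=\frac{\mu}{8\pi}.$$
Since $n\ge2$ and $n\mu\le2\pi$, we have $c\le\delta/2\le1/8$. For $q_0$ we have $\delta=1/4$ and $c=1/8$.

**Theorem 1.** *Let $d\ge2$, let $\Omega$ contain an open ball of radius $2T$, and let $q$ be any step profile. Then (P1)–(P3) hold with $\eta=cT/16$, with $\|r_k\|_{L^2(Q)}=O(2^{-k})$, and with the functions $S_k$ generated from $q$ by formula (2) below. For $\Omega=\mathbb D$ and $T=1/4$, property (P4) holds as well, with pairwise disjoint shrinking intervals.*

Taking $q=q_0$ gives Theorem A, with $T=1/4$ and $\eta=1/512$. We also obtain the main theorem of [5] and extend it to higher dimensions.

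**Corollary 2.** *For every smooth bounded $\Omega\subset\mathbb R^d$, $d\ge2$, and every $T>0$, there is a Borel set $G\subset Q$ satisfying (P3), hence GCC, on which observability fails.*

*Proof.* Apply Theorem 1 with a sufficiently small time $T'\le T$. As in [5], regard the resulting set as a subset of $(0,T)\times\Omega$. ∎

The new idea is to let two pulses of *finite length* pass completely through each other inside a thin interior tube. Where they overlap, they cancel on the checkerboard of [4]. A ray that travels with one pulse must cross the whole of the other, and it is observed while it does so. The pulses never meet the boundary or a caustic. We therefore need no eigenfunctions, special functions, Fourier series, compatibility conditions between profiles, or billiard dynamics.

Several ingredients are borrowed. The checkerboard is from [4]. Placing the different scales in disjoint regions is from [7], and Lemma 3 below is a version of [7, Lemma 4.5]. Correcting a thin beam to an exact wave by the energy inequality is standard; see [6] and [7, Proposition A.1]. No result of these papers is assumed.

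Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is not needed for it. There we give a short proof for Xiang's own sets, for every $T\ge4$ and in particular for $T=64$.

## 2. Counting periods

**Lemma 3.** *Let $\phi,\sigma$ be monotone $C^1$ functions on a bounded interval $I$, with $1\le|\phi'|\le2$ and $|\sigma'|\le\delta$. Then for every $K>0$,*
$$\bigl|\{t\in I:\ q(K\phi(t))=q(K\sigma(t))\}\bigr|\ \ge\ c|I|-\frac{2\pi}K.$$

*Proof.* The interval $K\sigma(I)$ has length at most $K\delta|I|$, so it meets at most
$$M=n\Bigl(\frac{K\delta|I|}{2\pi}+2\Bigr)=\frac{K|I|}{4\pi}+2n$$
steps. Hence $I$ splits into at most $M$ intervals on each of which $q(K\sigma)$ is constant. On such an interval of length $\ell$, the phase $K\phi$ runs through at least $K\ell/(2\pi)-1$ full periods. In total there are at least $K|I|/(2\pi)-M=K|I|/(4\pi)-2n$ such periods.

During each of them, $q(K\phi)$ takes the constant value of $q(K\sigma)$ for a time at least $\mu/(2K)$. Multiplying the two bounds gives $c|I|-n\mu/K$, and $n\mu\le2\pi$. ∎

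## 3. Proof of Theorem 1

Translations and dilations of spacetime preserve the wave equation, and they multiply times, energies and $L^2$ norms by fixed constants. So we may assume that the time interval is $(-4,4)$ and that $\Omega$ contains the ball $\{|z|<16\}$. We must then prove (P3) with $\eta=c/2$. Write $z=(x,y)\in\mathbb R\times\mathbb R^{d-1}$. Constants $C$ do not depend on $k$.

### Step 1. The construction

Let $Y=\{y:\ y_1>\delta,\ |y|<2\delta\}$. When $d=2$ this is the interval $(\delta,2\delta)$. For $k\ge1$ put
$$Y_k=4^{-k}Y,\qquad K_k=\pi\lceil1/c\rceil\,32^k .$$
The sets $Y_k$ are convex, pairwise disjoint and contained in $\{|y|<\delta\}$. Also
$$\sum_{k\ge1}\frac{2\pi}{K_k}\le\frac c2. \tag{1}$$

Fix a nonzero real $\chi\in C_c^\infty(Y)$ and let $\chi_k(y)=C_k\,\chi(4^ky)$, where the constant $C_k>0$ is determined by (3) below. Define
$$f_k(s)=\mathbf 1_{(-1,1)}(s)\,q(K_ks),\qquad S_k(t,x,y)=\chi_k(y)\bigl[f_k(x+t)-f_k(x-t)\bigr]. \tag{2}$$
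Thus $S_k$ is generated from $q$, with phases $K_k(x\pm t)$. It vanishes outside
$$U_k=\{(t,x,y):\ |t|<4,\ y\in Y_k,\ f_k(x+t)\ne f_k(x-t)\}.$$
Note that $|x|<5$ and $|y|<\delta$ on $U_k$. Set
$$G^{(N)}=Q\setminus\bigcup_{k\le N}U_k,\qquad G=Q\setminus\bigcup_{k\ge1}U_k.$$
These are Borel sets, $G^{(N)}\downarrow G$, and (P2) holds.

### Step 2. The waves: proof of (P1)

The interval $(-1,1)$ consists of a whole number of periods of $q(K_ks)$, and $q$ has mean zero. Hence $\|f_k\|_2$ is a positive constant independent of $k$. Moreover, the primitive $F_k(s)=\int_{-\infty}^sf_k$ is Lipschitz, vanishes outside $[-1,1]$, and satisfies $|F_k|\le C/K_k$. Put
$$v_k(t,x,y)=\chi_k(y)\bigl[F_k(x+t)+F_k(x-t)\bigr].$$
For $|t|\le4$ this function is supported in $\{|z|<6\}$. It is continuous in $t$ with values in $H^1_0(\Omega)$, and $C^1$ with values in $L^2(\Omega)$. We have $\partial_tv_k=S_k$, which vanishes at $t=0$. Choose $C_k$ so that the energy of $v_k$ at $t=0$ equals one:
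$$2\|\chi_k\|_2^2\,\|f_k\|_2^2+2\|\nabla\chi_k\|_2^2\,\|F_k\|_2^2=1. \tag{3}$$
Then $\|\chi_k\|_2\le C$, and by scaling $\|\Delta\chi_k\|_2\le C16^k$. Since $F_k(x\pm t)$ solve the one-dimensional wave equation,
$$\Box v_k=-\Delta\chi_k(y)\bigl[F_k(x+t)+F_k(x-t)\bigr],\qquad \|\Box v_k(t)\|_{L^2(\Omega)}\le \frac{C16^k}{K_k}\le C2^{-k}.$$

Let $u_k$ be the wave with the same Cauchy data as $v_k$ at $t=0$. Then $E[u_k]=1$. The energy inequality for $u_k-v_k$ gives, for $|t|\le4$,
$$\|\partial_tu_k(t)-S_k(t)\|_{L^2(\Omega)}\le\int_{-4}^4\|\Box v_k(s)\|_{L^2(\Omega)}\,ds\le C2^{-k}.$$
This proves (P1).

### Step 3. The rays: proof of (P3)

Let $z(t)=(x(t),y(t))$, $|t|<4$, be a ray. Call a time $t$ *good* if $(t,z(t))$ lies in no $U_k$. We show that the good times have measure at least $c/2$.

We may assume that some time is not good. At that time $|z|<6$, so $|z|<14$ at all times. The ray therefore stays in $\Omega$, and its velocity $(\dot x,\dot y)$ is a constant unit vector.

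If $|\dot y|\ge\delta$, the ray spends time at most $2$ in $\{|y|<\delta\}$, so the good times have measure at least $6$.

Now let $|\dot y|<\delta$, so that $1-\delta\le|\dot x|\le1$. One of the two affine functions $x(t)\pm t$, which we call $\phi$, has $1\le|\phi'|\le2$. The other, which we call $\sigma$, has $|\sigma'|\le\delta$. Consider the subintervals
$$I=\{t:|\phi(t)|<1\},\qquad J=\{t:|\sigma(t)|<1\}$$
of $(-4,4)$. Note that $|I|\le2$.

*Case $|J|\le5$.* Outside $I\cup J$ we have $f_k(\phi)=f_k(\sigma)=0$ for all $k$. So the good times have measure at least $8-2-5=1$.

*Case $|J|>5$.* Then $J\supset[-1,1]$. The function $\phi-\sigma$ is either $2t$ or $-2t$, and $|\sigma(\pm1)|<1$. Hence $\phi(-1)$ and $\phi(1)$ lie on opposite sides of $[-1,1]$. It follows that
$$I\subset[-1,1]\subset J\qquad\text{and}\qquad|I|\ge1.$$
On $I$ we therefore have $f_k(\phi)=q(K_k\phi)$ and $f_k(\sigma)=q(K_k\sigma)$.

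The sets $I_k=\{t\in I:y(t)\in Y_k\}$ are disjoint intervals, and every time in $I\setminus\bigcup_kI_k$ is good. By Lemma 3, the good times in $I_k$ have measure at least $c|I_k|-2\pi/K_k$. By (1), the total measure of the good times is at least
$$\Bigl|I\setminus\bigcup_kI_k\Bigr|+\sum_k\Bigl(c|I_k|-\frac{2\pi}{K_k}\Bigr)\ \ge\ c|I|-\frac c2\ \ge\ \frac c2. \tag{4}$$
This proves (P3).

### Step 4. The disc: proof of (P4)

For $\Omega=\mathbb D$ and $T=1/4$, use the ball of radius $1/2$ centred at $(1/2,0)$. In the rescaled coordinates the centre of the disc is $(-16,0)$, so $\tan\theta=y/(x+16)$. On $U_k$ we have $11<x+16<21$ and $\delta<4^ky<2\delta$. Since $2/11<4/21$, the function $S_k$ vanishes unless $\theta$ lies in
$$A_k=\{\theta\in(0,\pi/2):\ 4^{-k}\delta<21\tan\theta<4^{1-k}\delta\}.$$
These intervals are pairwise disjoint and shrink to $0$, and (P4) holds with $B_k=A_k+\pi$. This completes the proof of Theorem 1, and hence of Theorem A. ∎

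## 4. Supplement: Xiang's original sets

Theorem 1 describes $\partial_tu_k$ on a short time interval, whereas the construction in [7] does so on a long one. We now recover that version too, including the conclusions of [7, Theorem 4.1].

The sets, the two-packet formula and the choice of frequencies below are Xiang's. The proof is shorter for two reasons. A density argument replaces the Dirichlet kernels and their error estimates. A single piece of a single chord replaces the pairing argument, so the opposite sectors need not be narrower than the first ones.

Let $\Omega=\mathbb D$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $X$ be the space of $g\in L^2(\mathbb T)$ with $g(s+\pi)=-g(s)$. It is the closed span of the $e^{ips}$ with $p$ odd. Define the Hilbert transform on $X$ by $\mathcal He^{ips}=-i\,\mathrm{sgn}(p)e^{ips}$. For $a\in L^2(\mathbb T)$, $g\in X$ and $K\in\Lambda:=\{\pi(\nu-\frac14):\nu=1,2,\dots\}$, put
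$$\begin{aligned}\mathcal S_K[a,g]={}&r^{-1/2}a(\theta)\bigl[g(K(t-r))-g(K(t+r)+\tfrac\pi2)\bigr]\\&+r^{-1/2}a(\theta-\pi)\bigl[\mathcal Hg(K(t-r)+\tfrac\pi2)+\mathcal Hg(K(t+r))\bigr].\end{aligned}$$

**Theorem 4.** *Let $q\in X$ be a step profile, $T\ge4$ and $\varepsilon=\delta/4$. Let $A_k\subset(-\varepsilon,\varepsilon)$ be pairwise disjoint nonempty open intervals, and let $B_k$ be a nonempty open subinterval of $A_k+\pi$ with the same centre. Let $a_k\in L^2(\mathbb T)$ be real, of norm one, and zero outside $B_k-\pi$. Put*
$$U_k=\{\theta\in B_k\}\cup\bigl\{\theta\in A_k,\ q(K_k(t-r))\ne q(K_k(t+r)+\tfrac\pi2)\bigr\},$$
*and define $G^{(N)}\downarrow G$ from these sets as in Step 1. If $K_k\in\Lambda$ grows fast enough, then (P1)–(P4) hold with $\eta=c/4$ and $S_k=C_k\mathcal S_{K_k}[a_k,q]$, for bounded normalizing constants $C_k>0$.*

We use two classical facts about Bessel functions [8]. Let $m\in\mathbb Z$. First, if $\omega>0$ and $J_{|m|}(\omega)=0$, then $J_{|m|}(\omega r)e^{im\theta-i\omega t}$ is a complex wave in $\mathbb D$. Second, with $\gamma=|m|\pi/2+\pi/4$, we have [8, §7.21]
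$$\beta(s):=\sqrt{\pi s/2}\;J_{|m|}(s)=\cos(s-\gamma)+o(1)\qquad(s\to\infty). \tag{5}$$
In particular, $\beta$ is bounded on $(0,\infty)$.

**Lemma 5.** *Let $\mathcal V\subset L^2(Q)$ be the linear space of time derivatives of complex waves. For all $a\in L^2(\mathbb T)$ and $g\in X$, we have $\operatorname{dist}(\mathcal S_K[a,g],\mathcal V)\to0$ as $K\to\infty$ in $\Lambda$.*

*Proof.* The square of $r^{-1/2}$ cancels the polar Jacobian. Integrating first in $t$ and using periodicity, we get $\|\mathcal S_K[a,g]\|_{L^2(Q)}\le C_T\|a\|_2\|g\|_2$ uniformly in $K\in\Lambda$. By bilinearity, density and complex conjugation, it suffices to treat $a=e^{im\theta}$ and $g=e^{-ips}$ with $p>0$ odd.

In that case $\mathcal Hg=ig$. With $\tau=ie^{-ip\pi/2}=(-1)^{(p-1)/2}$, direct substitution gives
$$\mathcal S_K[a,g]=\bigl(1+(-1)^m\tau\bigr)\,r^{-1/2}e^{im\theta-ipKt}\bigl(e^{ipKr}+i\tau e^{-ipKr}\bigr).$$
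This is zero unless $\tau=(-1)^m$. So assume $\tau=(-1)^m$, that is, $p\equiv2|m|+1\pmod4$. Then $i\tau=e^{2i\gamma}$, and
$$\mathcal S_K[a,g]=4e^{i\gamma}r^{-1/2}e^{im\theta-ipKt}\cos(pKr-\gamma).$$

For $K=\pi(\nu-\frac14)$ we have $pK-\gamma=\pi p\nu-\frac\pi4(p+2|m|+1)\in\frac\pi2+\pi\mathbb Z$. Thus $\cos(s-\gamma)$ changes sign at $s=pK$. By (5) and the intermediate value theorem, $J_{|m|}$ has a zero $\omega=pK+o(1)$. The function
$$4e^{i\gamma}r^{-1/2}e^{im\theta-i\omega t}\beta(\omega r)$$
belongs to $\mathcal V$. By (5) and bounded convergence, its $L^2(Q)$ distance from $\mathcal S_K[a,g]$ tends to zero. ∎

*Proof of Theorem 4.* The function $\mathcal S_{K_k}[a_k,q]$ vanishes outside $U_k$. This gives (P2) and (P4).

*Proof of (P1).* Restricting to $\theta\in A_k$, we get
$$\|\mathcal S_K[a_k,q]\|_{L^2(Q)}^2\ge\int_0^T\!\!\int_0^1\bigl|q(K(t-r))-q(K(t+r)+\tfrac\pi2)\bigr|^2dr\,dt .$$
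The integrand is a doubly periodic function of $(Kt,Kr)$ with mean $\frac1\pi\int_0^{2\pi}q^2>0$. So $\|\mathcal S_K[a_k,q]\|_{L^2(Q)}\ge\kappa$ for all large $K$, with $\kappa>0$ independent of $k$.

By Lemma 5 and taking real parts, for every sufficiently large $K_k$ there is a real wave $w_k$ with
$$\|\partial_tw_k-\mathcal S_{K_k}[a_k,q]\|_{L^2(Q)}\le2^{-k}\kappa.$$
Then $2TE[w_k]\ge\|\partial_tw_k\|_{L^2(Q)}^2\ge\kappa^2/4$. Hence $C_k=E[w_k]^{-1/2}$ is bounded, and $u_k=C_kw_k$ satisfies (P1).

*Proof of (P3).* Take the $K_k$ so large that also $\sum_k2\pi/K_k\le c/4$. A ray in the disc is either a billiard trajectory or glides along the circle. In both cases its angular momentum $L=r^2\dot\theta$ is constant, and $|L|\le r\le1$.

Suppose first that $|L|\ge\varepsilon$. Then $\theta$ is monotone and $\varepsilon\le|\dot\theta|\le1/\varepsilon$. All the sets $U_k$ lie in the double sector $W=\{\operatorname{dist}(\theta,\pi\mathbb Z)<\varepsilon\}$. If the ray avoids $W$ during $(0,1)$, we are done. Otherwise it leaves $W$ before time $3$, and then stays outside for a time at least $\varepsilon(\pi-2\varepsilon)\ge c/4$.

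Suppose next that $|L|<\varepsilon$. Chords have length at most $2$, so during $[0,4]$ the ray traverses a complete chord. Write it as $z_0+s\xi$, with $|\xi|=1$, $z_0\perp\xi$ and $|z_0|=|L|$. Consider the two pieces $\frac14<s<\frac34$ and $-\frac34<s<-\frac14$. A point of one and a point of the other have inner product less than $L^2-\frac1{16}<0$. So the two pieces cannot both meet the acute sector $\{|\theta-\pi|<\varepsilon\}$, which contains every sector $\{\theta\in B_k\}$.

Let $I$ be the time interval, of length $\frac12$, spent on a piece that avoids this sector. On $I$ the sign of $\dot r$ is constant, and
$$0\le1-|\dot r|=\frac{r-|s|}{r}\le\frac{|L|}r\le4\varepsilon=\delta.$$
The sets $I_k=\{t\in I:\theta(t)\in A_k\}$ are disjoint intervals, because the sectors are convex. Lemma 3 applies on $I_k$ to the functions $t-r$ and $t+r+\pi/(2K_k)$, taken in the appropriate order. Summing as in (4), we find that the ray spends time at least $c|I|-c/4=c/4$ in $G$. ∎
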